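# Isospectral 3-manifolds and $L$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the spectrum of a Riemannian rational homology 3-sphere does not determine whether it is an $L$-space. We construct isospectral aspherical manifolds, which may be chosen to be graph manifolds or to be nonpositively curved, exactly one of which is an $L$-space. It follows that the spectrum determines neither left-orderability nor the existence of a co-orientable taut foliation. For hyperbolic metrics, we show that the spectrum does not determine the dimension of Heegaard Floer homology even up to a constant factor.

## 1. Introduction

### 1.1. Background on $L$-spaces.

Ozsváth and Szabó [OS1] associate to a closed oriented 3-manifold $Y$ a finite dimensional vector space $\widehat{HF}(Y)$, which we take over $\mathbb Z/2\mathbb Z$. If $Y$ is a rational homology sphere, its dimension is at least $|H_1(Y)|$.

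**Definition 1.1** ($L$-space)**.** For a rational homology sphere $Y$, put
$$\rho(Y)=\frac{\dim\widehat{HF}(Y)}{|H_1(Y)|}\ \ge 1 .$$
An *$L$-space* is a rational homology sphere with $\rho(Y)=1$.

The ratio $\rho$ is multiplicative under connected sum and does not depend on the orientation. Spherical space forms are $L$-spaces [OS3]. The $L$-space conjecture [BGW, Ju] predicts that three conditions on an irreducible 3-manifold are equivalent, and it is known in the following case.

**Fact 1.2** ([BC, HRRW])**.** *For a closed, orientable, irreducible graph manifold $Y$, the following are equivalent: $Y$ is not an $L$-space; $\pi_1(Y)$ is left-orderable; $Y$ has a co-orientable taut foliation.*

### 1.2. Floer homology and the spectrum.

**Definition 1.3** (Isospectral manifolds)**.** Two closed Riemannian manifolds are *isospectral* if, for every $p$, their Hodge Laplacians on $p$-forms have the same eigenvalues with the same multiplicities.

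The spectrum is known to control part of Floer homology. First, it determines the volume and the analytic torsion, and hence the denominator of $\rho$.

**Fact 1.4** ([Ch, Mü])**.** *Isospectral rational homology 3-spheres have first homology groups of the same order.*

Second, it can certify that $\rho=1$.

**Fact 1.5** ([LL1])**.** *A hyperbolic rational homology sphere whose first eigenvalue on coexact 1-forms exceeds $2$ is an $L$-space.*

Lin and Lipnowski verify this condition from the length spectrum by means of the trace formula. In this way they proved that the Seifert–Weber space is an $L$-space [LL2], and they computed its Frøyshov invariants [LL3]. Their criterion is sufficient but not necessary, which raises the following question.

**Question 1.6.** *Does the spectrum of a rational homology sphere determine whether it is an $L$-space? More generally, does it determine $\dim\widehat{HF}$?*

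Non-homeomorphic isospectral 3-manifolds were found by Vignéras [Vi], and Sunada [Su] gave a general construction. Bartel and Page [BP] studied how torsion homology can differ between such manifolds. By Fact 1.4, homology cannot settle Question 1.6, and we know of no earlier answer to either part.

### 1.3. Isospectral manifolds with one $L$-space.

We answer Question 1.6 in the negative.

**Theorem 1.7.** *There are infinitely many pairs $Y_1,Y_2$ of aspherical graph manifolds, both rational homology spheres, which admit isospectral Riemannian metrics and satisfy:*

1. *$Y_1$ is an $L$-space, $\pi_1(Y_1)$ is not left-orderable, and $Y_1$ has no co-orientable taut foliation;*
2. *$Y_2$ is not an $L$-space, $\pi_1(Y_2)$ is left-orderable, and $Y_2$ has a co-orientable taut foliation.*

**Theorem 1.8.** *There are isospectral rational homology spheres $Y_1,Y_2$ of nonpositive sectional curvature such that $Y_1$ is an $L$-space and $Y_2$ is not.*

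All our pairs are 7-fold Riemannian covers of a common manifold. They also have the same length spectrum, and the same Dirac spectrum for spin structures lifted from that manifold.

The examples come from one phenomenon. A Seifert manifold over $\mathbb{RP}^2$ can have a $(\mathbb Z/2)^2$-cover that is not an $L$-space, although the three intermediate double covers are $L$-spaces. In contrast, Sunada's construction gives no examples over the link of a singularity.

**Proposition 1.9.** *Let $Y$ be the link of a normal complex surface singularity. Let $Y_1,Y_2$ be connected finite covers of $Y$ whose permutation representations are isomorphic over $\mathbb C$. Then $Y_1$ is an $L$-space if and only if $Y_2$ is.*

### 1.4. Hyperbolic manifolds.

For hyperbolic metrics, the second part of Question 1.6 has a strongly negative answer.

**Theorem 1.10.** *For all $\varepsilon>0$ and $N>0$, there are isospectral closed hyperbolic rational homology spheres $Y_1,Y_2$, with the same complex length spectrum, such that*
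$$\dim\widehat{HF}(Y_1)<(1+\varepsilon)\,|H_1(Y_1)|\qquad\text{and}\qquad \dim\widehat{HF}(Y_2)>N\,|H_1(Y_2)|.$$

By Fact 1.4, $|H_1(Y_1)|=|H_1(Y_2)|$. So no function of the spectrum, or of the complex length spectrum, estimates $\dim\widehat{HF}$ of hyperbolic manifolds within a constant factor.

We have not been able to make $Y_1$ in Theorem 1.10 an $L$-space. Thus we leave open the first part of Question 1.6 for hyperbolic metrics.

**Question 1.11.** *Can a hyperbolic $L$-space be isospectral to a hyperbolic manifold that is not an $L$-space?*

### 1.5. Organization and conventions.

Section 2 collects the results on Dehn filling that we need. Section 3 describes the covers of degree seven and gives a reducible example. In Section 4 we prove Theorem 1.7, Theorem 1.8 and Proposition 1.9. In Section 5 we prove Theorem 1.10.

All 3-manifolds are compact, connected and orientable. The real slopes on a torus form a circle. A finite covering of tori identifies their circles of slopes and preserves rationality. If $\partial M$ is a torus, then $M(\alpha)$ is the filling along $\alpha$. The *rational longitude* of $M$ is the slope that dies in $H_1(M;\mathbb Q)$; its filling is never an $L$-space.

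## 2. Dehn fillings and $L$-spaces

### 2.1. Seifert fibered $L$-spaces.

Let $F$ be $S^2$ or $\mathbb{RP}^2$ with $n$ open discs removed, and let $W(F)$ be the circle bundle over $F$ with orientable total space. Fix a section. Let $c_1,\dots,c_n$ be its boundary curves and let $h$ be the fiber. In the two cases, $\pi_1(W(F))$ is
$$\langle c_i,h\mid [c_i,h],\ c_1\cdots c_n\rangle\qquad\text{or}\qquad\langle x,c_i,h\mid [c_i,h],\ xhx^{-1}h,\ x^2c_1\cdots c_n\rangle .$$

**Notation.** On the $i$th torus, the slope $r_i=b_i/a_i$, in lowest terms with $a_i\ge0$, is that of $c_i^{a_i}h^{b_i}$. We write $S(r_1,\dots,r_n)$ for the filling when the base is $S^2$, and $P(r_1,\dots,r_n)$ when it is $\mathbb{RP}^2$. An entry $*$ means that the torus is left unfilled.

Adding integers with sum zero to the $r_i$ amounts to changing the section. For finite slopes, the presentations give
$$|H_1(S(r_1,\dots,r_n))|=\Big|\sum r_i\Big|\prod a_i,\qquad |H_1(P(r_1,\dots,r_n))|=4\prod a_i, \tag{2.1}$$
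where the value $0$ means that the group is infinite.

**Fact 2.1** ([OS3, Proposition 2.1])**.** *Let $\alpha,\beta$ be a basis of $H_1(\partial M)\cong\mathbb Z^2$. If $M(\alpha)$ and $M(\beta)$ are $L$-spaces and $|H_1(M(\alpha+\beta))|=|H_1(M(\alpha))|+|H_1(M(\beta))|$, then $M(\alpha+\beta)$ is an $L$-space.*

The next lemma is known; see [LS, BGW]. We prove (a) and (b) by applying Fact 2.1 to one boundary torus at a time, as Liu does for surgeries on links [Liu, Section 2.2].

**Lemma 2.2.** *Let $r_1,\dots,r_n\in\mathbb Q$.*

(a) *$P(r_1,\dots,r_n)$ is an $L$-space.*

(b) *If $\sum\lfloor r_i\rfloor\ge0$ and $\sum r_i>0$, then $S(r_1,\dots,r_n)$ is an $L$-space.*

(c) *If $\sum\lfloor r_i\rfloor\le-2$ and $\sum\lceil r_i\rceil\ge2$, then $S(r_1,\dots,r_n)$ is not an $L$-space.*

*Proof.* We prove (a) and (b) by induction on $\sum a_i$. If $r_i$ is not an integer, then $(a_i,b_i)=(a',b')+(a'',b'')$, where the two summands form a basis, $a',a''\ge1$, and both slopes lie in $[\lfloor r_i\rfloor,\lceil r_i\rceil]$.

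(a) If all slopes are integers, the manifold is a circle bundle over $\mathbb{RP}^2$. It is spherical or $\mathbb{RP}^3\#\mathbb{RP}^3$, so it is an $L$-space. Otherwise, split a non-integer slope as above. By (2.1), Fact 2.1 applies.

(b) After changing the section, all $r_i\ge0$. If all slopes are integers, or only one is non-zero, the manifold is a lens space or $S^3$. Otherwise, split a non-integer slope. Some other slope is positive, so both new fillings have non-negative slopes with positive sum. The order $\sum_i b_i\prod_{j\ne i}a_j$ is linear in each pair $(a_i,b_i)$, so Fact 2.1 applies again.

(c) Under these inequalities the manifold has a foliation transverse to the fibers [EHN]. This foliation is taut and co-orientable, so the manifold is not an $L$-space [OS2]. ∎

### 2.2. Gluing along tori.

If $\partial M$ is a torus, let $\mathcal L^\circ(M)$ be the interior, among rational slopes, of the set of slopes $\alpha$ for which $M(\alpha)$ is an $L$-space.

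**Fact 2.3** ([HRW])**.** *Let $M_0,M_1$ each have incompressible torus boundary. A union $M_0\cup M_1$ along the boundary is an $L$-space if and only if every rational slope lies in $\mathcal L^\circ(M_0)\cup\mathcal L^\circ(M_1)$.*

**Lemma 2.4** (Gluing along a tree)**.** *Let $\partial Z$ be a possibly empty union of tori. Cut $Z$ along disjoint tori into pieces, and suppose that the dual graph is a tree. For each piece $Q$ and each torus $T\subset\partial Q$, choose a non-empty open set $U(Q,T)$ of slopes. Assume that:*

(i) *every filling of a piece $Q$ along rational slopes from the sets $U(Q,T)$ is an $L$-space;*

(ii) *on each cutting torus, the two chosen sets cover the circle of slopes.*

*Then every filling of $Z$ along rational slopes from the chosen sets is an $L$-space.*

*Proof.* By induction on the number of pieces, it suffices to show that the union of two adjacent pieces satisfies (i). They share exactly one torus $T$. Fill their other tori along allowed slopes to obtain $M_0$ and $M_1$. The sets $U_0,U_1$ chosen on $T$ cover the circle, and the rational slopes in $U_j$ lie in $\mathcal L^\circ(M_j)$. If both boundaries are incompressible, Fact 2.3 shows that $M_0\cup M_1$ is an $L$-space.

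Otherwise, say $M_1=(S^1\times D^2)\#Z'$. Then $Z'$ is an $L$-space, since $M_1$ has an $L$-space filling. The meridian $\alpha$ of the solid torus is not in $U_1$, so it is in $U_0$. Hence $M_0\cup M_1=M_0(\alpha)\#Z'$ is an $L$-space. ∎

### 2.3. The dimension of Floer homology under filling.

**Fact 2.5** ([HRW])**.** *Let $\partial M$ be a torus and $b_1(M)=1$. There is a seminorm $\|\cdot\|$ on $H_1(\partial M;\mathbb R)$, with integer values on integral classes, such that $\dim\widehat{HF}(M(\alpha))=\|\alpha\|$ for every primitive class $\alpha$ whose slope is not the rational longitude.*

This is the pairing theorem of [HRW] applied to a solid torus. When the immersed curve of $M$ is pulled tight, it consists of straight segments with integral direction vectors $v_i$, joined at the puncture, together with closed geodesics parallel to the rational longitude. Include the classes of the latter among the $v_i$, and count with the ranks of the local systems. Then a line of slope $\alpha$ meets the curve minimally in $\sum|\alpha\cdot v_i|$ points.

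**Lemma 2.6.** *Let $\mu,\lambda$ be a basis of $H_1(\partial M)\cong\mathbb Z^2$, and suppose that $M(\mu)$ is a rational homology sphere. Then $M(p\mu+\lambda)$ is a rational homology sphere for large $p$, and $\rho(M(p\mu+\lambda))\to\rho(M(\mu))$ as $p\to\infty$.*

*Proof.* We have $b_1(M)=1$, and $\mu$ is not the rational longitude. The order $|H_1(M(\alpha))|$ is the absolute value of a linear function of $\alpha$, so $|H_1(M(p\mu+\lambda))|=p\,|H_1(M(\mu))|+O(1)$. By Fact 2.5 and the triangle inequality, $\dim\widehat{HF}(M(p\mu+\lambda))=p\dim\widehat{HF}(M(\mu))+O(1)$. ∎

## 3. Covers of degree seven

### 3.1. Sunada's construction.

Let $G=GL_3(\mathbb F_2)$. It acts on the set $\Omega_1$ of non-zero linear forms on $\mathbb F_2^3$, and on the set $\Omega_2$ of non-zero vectors. Each set has seven elements. Since $g-1$ and its transpose have the same rank, each $g\in G$ fixes equally many points in the two sets. So the two permutation representations are isomorphic over $\mathbb C$. In particular, every subgroup of $G$ has equally many orbits on $\Omega_1$ and $\Omega_2$. This pair of actions was used by Buser [Bu] and by Brooks and Tse [BT] to construct isospectral surfaces.

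Call a homomorphism $\varphi:\pi_1(Y)\to G$ *transitive* if its image is transitive on $\Omega_2$, and hence on $\Omega_1$. It then defines connected 7-fold covers $Y_1,Y_2$ of $Y$, with fibers $\Omega_1,\Omega_2$.

**Fact 3.1** ([Su])**.** *Let $Y$ be closed and $\varphi$ transitive. For every Riemannian metric on $Y$, the covers $Y_1,Y_2$ are isospectral and have the same length spectrum.*

Indeed, the lift to $Y_j$ of an operator on $Y$ is that operator twisted by the flat bundle $\mathbb C^{\Omega_j}$, and these two flat bundles are isomorphic. This applies to Dirac operators as well. The lifts of a closed geodesic $\gamma$ correspond to the cycles of $\varphi(\gamma)$, which has the same cycle type on the two sets. Thus the complex lengths agree when the metric is hyperbolic. Note also that $Y_1$ and $Y_2$ have the same Betti numbers.

Let $e_1,e_2,e_3$ be the standard basis, with coordinates $z_1,z_2,z_3$, and let $H=\{z_3=0\}$. For $v\in H$, put $\tau_v(z)=z+z_3v$. Define
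$$E=\{\tau_v:v\in H\}\cong(\mathbb Z/2)^2,\qquad t=\tau_{e_1},\qquad \sigma=\t_{\,}\!\!\tau_{e_2}.$$
That is, $t=\tau_{e_1}$ and $\sigma=\tau_{e_2}$ generate $E$.

**Lemma 3.2.** *The group $E$ has four orbits on each $\Omega_j$. On $\Omega_1$ their stabilizers are $E,\langle\sigma\rangle,\langle\sigma t\rangle,\langle t\rangle$. On $\Omega_2$ they are $E,E,E,\{1\}$.*

*Proof.* The group $E$ fixes the three non-zero vectors of $H$, and acts freely on the other four vectors. For a linear form $m$, we have $m\circ\tau_v=m+m(v)z_3$. So $z_3$ is fixed. The other orbits are the pairs $\{m,m+z_3\}$, with stabilizer $\ker(m|_H)$, one for each of the three non-zero restrictions $m|_H$. ∎

### 3.2. Covers of a Seifert manifold over $\mathbb{RP}^2$.

Let $F$ be a punctured projective plane. Define a homomorphism from $\pi_1(W(F))$ onto $E$ by
$$\varphi(x)=\sigma,\qquad \varphi(h)=t,\qquad\varphi(c_i)=1. \tag{3.1}$$
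It extends over any filling whose slope has even numerator.

**Lemma 3.3.** *Suppose that each $r_i$ is either $*$ or a rational number with even numerator. The covers of $P(r_1,\dots,r_n)$ corresponding to the subgroups of $E$ are as follows.*

| Subgroup | Cover |
|---|---|
| $E$ | $P(r_1,\dots,r_n)$ |
| $\langle\sigma\rangle$ or $\langle\sigma t\rangle$ | $P(r_1/2,\dots,r_n/2)$ |
| $\langle t\rangle$ | $S(r_1,r_1,\dots,r_n,r_n)$ |
| $\{1\}$ | $S(r_1/2,r_1/2,\dots,r_n/2,r_n/2)$ |

*On an unfilled torus, a slope $r$ lifts to $r$ or to $r/2$ by the same rule.*

*Proof.* The subgroup $\langle t\rangle$ gives the pull-back of the bundle and its section to the orientation cover of $F$, which is planar. Each boundary torus has two lifts. On one of them both $c_i$ and $h$ are reversed, which does not change slopes.

The subgroup $\langle\sigma\rangle$ gives the fiberwise double cover, whose group is generated by $x,c_i,h^2$. This halves all slopes. For $\langle\sigma t\rangle$, replace $x$ by $xh$. Since $(xh)^2=x^2$, the presentation is unchanged. The trivial subgroup combines the two kinds of cover. ∎

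### 3.3. A reducible example.

**Example 3.4.** For odd $n\ge3$, let $A_n=P(1+\frac1n,-1+\frac1n)$. Both numerators are even, so (3.1) defines a surjection $\pi_1(A_n)\to E$. By Lemmas 3.3 and 2.2(a),(b), the manifold $A_n$ and its three associated double covers are $L$-spaces. By Lemma 2.2(c), its $E$-cover
$$\widetilde A_n=S\big(\tfrac12+\tfrac1{2n},\ \tfrac12+\tfrac1{2n},\ -\tfrac12+\tfrac1{2n},\ -\tfrac12+\tfrac1{2n}\big)$$
is not an $L$-space.

Let $E'\cong(\mathbb Z/2)^2$ consist of the maps $z\mapsto z+m(z)e_3$ with $m(e_3)=0$. Its orbits on $\Omega_2$ are $\{e_3\}$ and the three pairs $\{v,v+e_3\}$ with $0\neq v\in H$. Each of them meets the free $E$-orbit, so $\langle E,E'\rangle$ is transitive.

Put $Y^{(n)}=A_n\#(S^3/Q_8)$, and extend $\varphi$ by mapping the quaternion group $Q_8$ onto $E'$. In each cover $Y^{(n)}_j$, the separating sphere has seven lifts and their complement has $4+4$ components. The dual graph is connected, so it is a tree. Hence $Y^{(n)}_j$ is the connected sum of four covers of $A_n$ and four spherical space forms. Lemma 3.2 gives
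$$\rho\big(Y^{(n)}_1\big)=1,\qquad \rho\big(Y^{(n)}_2\big)=\rho(\widetilde A_n)>1. \tag{3.2}$$

## 4. Aspherical examples

In this section we replace the connected sum in Example 3.4 by a union along an incompressible torus.

### 4.1. The base manifold.

Let $K\subset G$ be the stabilizer of the plane $\{z_2=0\}$. It has two orbits on $\Omega_2$, of sizes three and four. Its action on the second orbit identifies it with the symmetric group $S_4$, and $t\in K$ is a transposition. Choose a 3-cycle $g_1$ and a 4-cycle $g_2$ with $tg_1g_2=1$. These generate $K$. Since $\sigma(e_3)=e_3+e_2$, the group $\langle E,K\rangle$ is transitive.

For $k\ge1$, let
$$A=P\big(*,\tfrac43,-\tfrac23\big),\qquad B=S\big(*,\tfrac1{3k},\tfrac14\big).$$
Write $c_0,c_1,c_2,h$ for the section curves and the fiber of $A$, and $d_0,d_1,d_2,f$ for those of $B$. Form $Y=A\cup B$ by identifying
$$d_0=c_0^{-1}h^{-1},\qquad f=c_0^3h^2 .$$
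Both pieces are irreducible and have incompressible boundary, so $Y$ is an aspherical graph manifold. The slope $s$ on $\partial B$ is the slope $r=(2s-1)/(3s-1)$ on $\partial A$. In particular,
$$s\notin(0,\infty)\quad\Longrightarrow\quad r\in[\tfrac23,1]. \tag{4.1}$$

Define $\varphi$ on $\pi_1(A)$ by (3.1), and on $\pi_1(B)$ by
$$\varphi(f)=1,\qquad \varphi(d_0)=t,\qquad\varphi(d_1)=g_1,\qquad\varphi(d_2)=g_2 .$$
The relations of $\pi_1(B)$ hold, and the two definitions agree on the torus. We obtain a transitive homomorphism $\pi_1(Y)\to G$, and hence covers $Y_1,Y_2$.

**Lemma 4.1.**

(a) *The lifts of $A$ and $B$ decompose each $Y_j$ along a tree.*

(b) *Each lift of $B$ becomes an $L$-space when its boundary tori are filled along any rational slopes lying over $s\in(0,\infty)$.*

*Proof.* (a) The groups $E$, $K$ and $\langle t\rangle$ have four, two and five orbits respectively. So the dual graph is connected, with six vertices and five edges.

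(b) Consider the regular $K$-cover of the sphere branched over three points, with monodromies $t,g_1,g_2$. Its Euler characteristic is $24(\frac12+\frac13+\frac14-1)=2$. Hence all of its quotients have genus zero. Since $\varphi(f)=1$, each lift of $B$ is therefore a partial filling of a product (planar surface)$\times S^1$.

If a boundary circle of the planar surface covers with degree $m$, slopes on the corresponding torus are multiplied by $m$. So the closed manifolds in question have the form $S(s_1,\dots,s_l)$ with every $s_i>0$. Apply Lemma 2.2(b). ∎

### 4.2. Proof of Theorem 1.7.

*Proof.* By Fact 3.1, any metric on $Y$ lifts to isospectral metrics on $Y_1$ and $Y_2$. To each boundary torus of a lift of $A$, assign the slopes lying over $r\in(0,\infty)$. To each boundary torus of a lift of $B$, assign the slopes lying over $s\in(0,\infty)$. By (4.1), condition (ii) of Lemma 2.4 holds. By Lemma 4.1(b), condition (i) holds for the lifts of $B$.

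*The manifold $Y_1$ is an $L$-space.* By Lemmas 3.2 and 3.3, three of the four lifts of $A$ have projective base. These satisfy (i) by Lemma 2.2(a). The allowed fillings of the fourth lift are
$$S\big(r,r',\tfrac43,\tfrac43,-\tfrac23,-\tfrac23\big),\qquad r,r'>0 .$$
They are $L$-spaces by Lemma 2.2(b). Lemma 2.4 now shows that $Y_1$ is an $L$-space. Since the Betti numbers agree, $Y_2$ is a rational homology sphere.

*The manifold $Y_2$ is not an $L$-space.* Here the lifts of $A$ are three copies of $A$, together with
$$\widetilde A=S\big(*,*,\tfrac23,\tfrac23,-\tfrac13,-\tfrac13\big).$$
By Lemma 4.1(a), the complement of $\widetilde A$ has two components $C_1,C_2$, each with incompressible torus boundary. Each $C_i$ consists of lifts of $B$ and copies of $A$, all of which satisfy (i), and it meets $\widetilde A$ along a lift of $B$.

By Lemma 2.4, every rational slope over $s\in(0,\infty)$ gives an $L$-space filling of $C_i$. So by (4.1), the rational longitude $\lambda_i$ of $C_i$ lies over some $r\in[\frac23,1]$. In the coordinates of $\widetilde A$, it is a slope $u_i\in[\frac13,\frac12]$.

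Suppose that $Y_2$ is an $L$-space. Since $\lambda_1\notin\mathcal L^\circ(C_1)$, Fact 2.3 shows that filling $\widetilde A\cup C_2$ along $\lambda_1$ gives an $L$-space. This $L$-space is the union of $C_2$ and a Seifert manifold over the disc with five singular fibers, which has incompressible boundary. Applying Fact 2.3 again, we find that
$$S\big(u_1,u_2,\tfrac23,\tfrac23,-\tfrac13,-\tfrac13\big)$$
is an $L$-space. But the floors of these slopes sum to $-2$, and their ceilings sum to $4$. This contradicts Lemma 2.2(c).

The statements about orders and foliations follow from Fact 1.2. Finally, the fibers of $A$ and $B$ are not matched by the gluing, so each $Y_j$ has a JSJ piece with a singular fiber of order at least $k$ when $k\geq2$. Varying $k$ therefore gives infinitely many pairs. ∎

### 4.3. Proof of Theorem 1.8.

*Proof.* Let $X$ be the exterior of the $(-2,3,7)$ pretzel knot. It is hyperbolic, and its $18$-filling is a lens space [FS]. By Fact 2.1 and induction, every rational slope in $(18,\infty)$ gives an $L$-space filling of $X$.

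In the construction of Section 4.1, replace $B$ by $B'=S(*,\frac13,\frac14,*)$, and glue $X$ to the new boundary torus. Choose the gluing so that the complement of $(18,\infty)$ in the circle of slopes is sent to $[1,2]$. This is possible because $\{18,\infty\}$ and $\{1,2\}$ are both pairs of slopes at distance one. Let $\varphi$ be trivial on the new section curve and on $\pi_1(X)$.

The resulting closed manifold is Haken and has a hyperbolic JSJ piece, so it carries a nonpositively curved metric [Le]. Its two 7-fold covers are nonpositively curved and isospectral. Their dual graphs are the trees of Lemma 4.1(a), with seven new leaves corresponding to copies of $X$.

Assign the set $(18,\infty)$ to each copy of $X$, and the positive slopes to the adjacent tori of the lifts of $B'$. Condition (ii) of Lemma 2.4 holds on the new tori. The proof of Lemma 4.1(b) applies to $B'$, since the new boundary circle has trivial monodromy. The argument of Section 4.2 now shows, without change, that the first cover is an $L$-space and the second is a rational homology sphere that is not. ∎

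### 4.4. Proof of Proposition 1.9.

*Proof.* Choose a regular finite cover $\widetilde Y\to Y$, with deck group $\Gamma$, such that $Y_j=\widetilde Y/\Gamma_j$ for $j=1,2$. By [GR], $\widetilde Y$ is the link of a normal singularity $(\widetilde V,0)$ on which $\Gamma$ acts, freely away from $0$. Then $Y_j$ is the link of $\widetilde V/\Gamma_j$.

Let $R$ be the space of holomorphic 2-forms on a small punctured neighborhood of $0$, modulo those that are square integrable near $0$. By Laufer's formula [La], $\dim R$ is the geometric genus $p_g(\widetilde V)$. Forms on the punctured quotient are the $\Gamma_j$-invariant forms, and finite coverings preserve square integrability. Therefore
$$p_g(\widetilde V/\Gamma_j)=\dim R^{\Gamma_j}=\dim\operatorname{Hom}_\Gamma(\mathbb C[\Gamma/\Gamma_j],R),$$
which is the same for $j=1,2$. By Némethi's theorem [Né], the link of a normal surface singularity is an $L$-space if and only if $p_g=0$. ∎

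## 5. Hyperbolic examples

We first show that the ratio in (3.2) is unbounded. We then transfer both ratios to hyperbolic manifolds by a large surgery.

### 5.1. Growth of $\rho(\widetilde A_n)$.

**Lemma 5.1.** *For odd $n\ge3$, we have $\rho(\widetilde A_n)\ge \frac n{32}-1$.*

*Proof.* For $\mathbf s=(s_1,\dots,s_4)\in\mathbb Q^4$ with denominators $a_1,\dots,a_4$ and positive sum, put
$$D(\mathbf s)=\frac{\dim\widehat{HF}(S(\mathbf s))}{a_1a_2a_3a_4}.$$
By (2.1), $\rho(S(\mathbf s))=D(\mathbf s)/\sum s_i$.

Leave the $j$th torus unfilled. Filling it along the fiber $(0,1)$ gives a connected sum of lens spaces of orders $a_i$, $i\ne j$. So Fact 2.5 applies, and the resulting seminorm satisfies
$$\|(0,1)\|=\prod_{i\ne j}a_i,\qquad D(\mathbf s)=\frac{\|(1,s_j)\|}{\|(0,1)\|}.$$
By the triangle inequality, $D$ is 1-Lipschitz in each variable.

Now consider the seminorm of $S(\frac12,\frac12,-\frac12,*)$, for which $\|(0,1)\|=8$. If $\|(2,-1)\|$ were zero, we would have $\|(1,s)\|=8\,|s+\frac12|$ for all $s$. Then $S(\frac12,\frac12,-\frac12,-\frac13)$ would be an $L$-space, contradicting Lemma 2.2(c). Since the seminorm is integral, $\|(2,-1)\|\ge1$.

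Put $\delta=\frac1{2n}$. The triangle inequality gives
$$D\big(\tfrac12,\tfrac12,-\tfrac12,-\tfrac12+\delta\big)\ \ge\ \tfrac1{16}-\delta .$$
Increase the first three slopes by $\delta$, one at a time. The sum stays positive, and we arrive at the slopes of $\widetilde A_n$ with $D\ge\frac1{16}-4\delta$. These slopes sum to $4\delta$, so $\rho(\widetilde A_n)\ge\frac1{64\delta}-1=\frac n{32}-1$. ∎

### 5.2. Proof of Theorem 1.10.

*Proof.* By Lemma 5.1, we can choose $n$ with $\rho(\widetilde A_n)>N$. Let $Y^{(n)}$ and $\varphi$ be as in Example 3.4. The image of $\varphi$ is transitive on seven points, so it contains an element $\varphi(\gamma)$ of order seven. This element acts as a 7-cycle on both $\Omega_1$ and $\Omega_2$.

By a theorem of Myers [My, Theorem 1.1], every free homotopy class in a closed 3-manifold contains a knot whose exterior is irreducible, boundary-irreducible, atoroidal and anannular. Choose such a knot in the class of $\gamma$. Its exterior $M$ is hyperbolic [Th]. Let $\mu$ be the meridian and $\lambda$ a longitude. Then $\varphi(\mu)=1$, and $\varphi(\lambda)$ is a 7-cycle.

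Let $M_j\subset Y^{(n)}_j$ be the preimage of $M$. Its boundary is a single torus, with a basis $\mu_j,\lambda_j$ mapping to $\mu,7\lambda$. Moreover $M_j(\mu_j)=Y^{(n)}_j$.

For $p$ prime to $7$, the class $p\mu+7\lambda$ is primitive and lies in the kernel of $\varphi$. So $\varphi$ induces a transitive homomorphism on $\pi_1(M(p\mu+7\lambda))$. The two associated covers are
$$Y_j=M_j(p\mu_j+\lambda_j),\qquad j=1,2 .$$
For large $p$, the manifold $M(p\mu+7\lambda)$ is hyperbolic by Thurston's Dehn filling theorem [Th]. By Fact 3.1 and the paragraph following it, the hyperbolic manifolds $Y_1$ and $Y_2$ are isospectral and have the same complex length spectrum.

By Lemma 2.6 and (3.2), they are rational homology spheres for large $p$, and
$$\rho(Y_1)\longrightarrow 1,\qquad \rho(Y_2)\longrightarrow\rho(\widetilde A_n)>N\qquad (p\to\infty).$$
Thus every sufficiently large $p$ prime to $7$ gives a pair as required. ∎
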